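\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}

\title{A Double Counting Proof of the Exponential Upper Bound\\
on the Number of Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1976 Knuth asked for $f(n)$, the largest possible number of stable matchings among $n$ men and $n$ women. Karlin, Oveis Gharan, and Weber proved that $f(n)\le c^n$ for a universal constant $c$. Their proof and its later improvements rest on the theory of the rotation poset. We give a proof, with $c=9$, that uses only the definition of stability, one double count, and induction. We consider all partial matchings in which no two matched agents block, and show that some agent is single in at least a third of them. One application of the Cauchy--Schwarz inequality lowers the constant to $c=4$.
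\end{abstract}

\section{Introduction}\label{sec:intro}

The stable matching problem of Gale and Shapley~\cite{GS62} is a basic model of a two-sided market. There are $n$ men and $n$ women, and each of them strictly ranks everyone on the other side. Given a perfect matching, a man and a woman are a \emph{blocking pair} if each ranks the other above his or her own partner. The matching is \emph{stable} if no such pair exists. Every instance has a stable matching~\cite{GS62}, and some have exponentially many. Knuth~\cite{Knu76} asked for the largest possible number, which we write as $f(n)$.

For forty years it was not known whether $f(n)$ grows only exponentially. Karlin, Oveis Gharan, and Weber~\cite{KOW18} showed that it does. This paper gives a short, self-contained proof of their theorem.

\begin{theorem}\label{thm:main}
There is a universal constant $c$ such that $f(n)\le c^n$ for all $n\ge1$. One can take $c=9$.
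\end{theorem}

The idea is to count a larger family, one that behaves well when an agent is deleted. We allow agents to stay single, and we forbid only those blocking pairs in which both agents are matched. Such matchings are called \emph{internally stable}. Two injections show that some agent is single in at least a third of them. Deleting this agent therefore divides their number by at most $3$, and there are only $2n$ agents to delete.

Sections~\ref{sec:prelim} and~\ref{sec:proof} contain the whole proof. Section~\ref{sec:ext} is not needed for Theorem~\ref{thm:main}. There we lower the constant to $4$, and we use the same method to reprove the theorem on mixing posets from~\cite{KOW18}. We also treat the stable roommates problem, in which there are no sides, each agent ranks all the others, and any two agents may be paired or may block.

\begin{theorem}\label{thm:roommates}
A stable roommates instance with $n$ agents has at most $8^{n/2}<2.83^n$ stable assignments.
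\end{theorem}

\subsection{Related Work}

\paragraph{Lower bounds:}
When $n$ is a power of $2$, instances due to Irving and Leather~\cite{IL86} have $\Omega(2.28^n)$ stable matchings, by an analysis of Knuth reported in~\cite{GI89}. Thurber~\cite{Thu02} reached the same bound for all $n$, up to a polynomial factor.

\paragraph{Upper bounds:}
We know of three papers that prove exponential bounds. All three start from the bijection of Irving and Leather~\cite{IL86} between stable matchings and downsets of the rotation poset, together with further facts about rotations.

Karlin, Oveis Gharan, and Weber~\cite{KOW18} show that this poset has a mixing property, deduce that some element has many elements above and below it, and branch on that element. They obtain $2^{17n}$ for large $n$. Palmer and P\'alv\"olgyi~\cite{PP21} reveal a downset one chain at a time, in random order, and estimate the entropy of each step. Their simpler argument gives $11.11^n$. Their refined bound is stated as $3.55^n+O(1)$, although Kawarabayashi, Wada, and Yoneda~\cite{KWY26} report that its final numerical evaluation should give a base of about $4.01$. The latter authors sharpen the entropy argument to $3.332^n$, and then to $2.999^n$ by a charging argument. This is the best bound known, and we do not improve it. Our contribution is a proof that needs no rotations, no lattice structure, no entropy, and no numerical estimates.

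Each of these papers passes to $n$ roommates through a reduction of Dean and Munshi~\cite{DM10}, which keeps the base of the exponent. Thus the roommates bound stated in~\cite{KWY26} is $2.999^n$.

\paragraph{Internal stability:}
This notion is not new. Tan~\cite{Tan90} studied the largest such matchings in roommates instances, and we take the name from Liu, Tang, and Fang~\cite{LTF14}. We are not aware of an earlier use of it to bound $f(n)$.

\paragraph{Related techniques:}
Claim~\ref{clm:one} below is a form of a familiar fact: a displaced man can go only to the first woman on his list who would accept him. The same fact underlies the definition of a rotation~\cite{IL86}. Our average over the agent to be deleted plays the role of the random order in~\cite{PP21}. Double counting over one-element deletions is a standard device, found for example in Haussler's packing bound~\cite{Hau95} and in the sampling lemma of G\"artner and Welzl~\cite{GW01}. Bounding a number of matchings through the average fraction of vertices that they cover is the theme of the occupancy method~\cite{DJPR17}.

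\paragraph{Stable matching in general:}
Background can be found in the monographs~\cite{GI89,Man13}.

\section{Preliminaries and main technical theorem}\label{sec:prelim}

Since we delete agents one at a time, we let the two sides have different sizes.

\begin{definition}[Instance]
An \emph{instance} $\cI$ consists of finitely many men and women, together called \emph{agents}, each with a strict ranking of the other side. We write $\cI-v$ for the instance obtained by deleting agent $v$ and erasing $v$ from all rankings.
\end{definition}

A \emph{matching} $M$ is a possibly empty set of disjoint man--woman pairs. An agent who is in no pair is \emph{single}. If $v$ is matched, then $M(v)$ is the partner of $v$, and $M_{-v}$ is the matching $M$ with the pair $\{v,M(v)\}$ removed.

\begin{definition}[Internally stable]
A matching $M$ is \emph{internally stable} if there are no matched man $m$ and matched woman $w$ such that $m$ prefers $w$ to $M(m)$ and $w$ prefers $m$ to $M(w)$. We write $\cS(\cI)$ for the set of internally stable matchings of $\cI$.
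\end{definition}

Single agents play no part in this definition, which has two immediate consequences.
\begin{enumerate}
\item[(a)] Removing a pair from an internally stable matching leaves it internally stable.
\item[(b)] The members of $\cS(\cI)$ in which $v$ is single are exactly the members of $\cS(\cI-v)$.
\end{enumerate}

\begin{theorem}\label{thm:technical}
An instance with $N$ agents in total has at most $3^N$ internally stable matchings.
\end{theorem}

Stable matchings are internally stable, so Theorem~\ref{thm:main} follows by taking $N=2n$.

\section{Proof of main technical theorem}\label{sec:proof}

The induction is driven by the following lemma, proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:third}
If $\cI$ has $N\ge1$ agents, then some agent is single in at least a third of the matchings in $\cS(\cI)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
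If $N=0$, the empty matching is the only one. Otherwise let $v$ be the agent given by Lemma~\ref{lem:third}. By (b) and induction, $|\cS(\cI)|\le3\,|\cS(\cI-v)|\le3^N$.
\end{proof}

\subsection{Proof of main technical lemma}\label{sec:lemma}

Let $M\in\cS(\cI)$ and let $v$ be matched in $M$. An \emph{upgrade} for $v$ in $M$ is a single agent $u$ of the other side such that $v$ prefers $u$ to $M(v)$ and $M_{-v}\cup\{\{u,v\}\}$ is internally stable.

\begin{claim}\label{clm:one}
In any $M\in\cS(\cI)$, each single agent is an upgrade for at most one agent.
\end{claim}

\begin{proof}
Suppose that $u$ is an upgrade for two agents $v$ and $v'$, and that $u$ prefers $v$ to $v'$. Since $v$ and $v'$ are on the same side, $v$ is still matched to $M(v)$ in $M_{-v'}\cup\{\{u,v'\}\}$. In this matching $u$ and $v$ prefer each other to their partners, so it is not internally stable. This is a contradiction.
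\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:third}]
Call a matched agent \emph{restless} if he or she has an upgrade, and \emph{settled} otherwise. Among the $N|\cS(\cI)|$ pairs $(M,v)$ with $M\in\cS(\cI)$ and $v$ an agent, let $A$, $B$, and $C$ count those in which $v$ is single, restless, and settled in $M$, respectively.

First, $B\le A$. Indeed, by Claim~\ref{clm:one}, each $M$ has at least as many single agents as restless ones.

Second, $C\le A$. Send each pair $(M,v)$ counted by $C$ to $(M_{-v},v)$, which by (a) is counted by $A$. Suppose that distinct pairs $(M,v)$ and $(M',v)$ have the same image. Then $M$ and $M'$ differ only in the pair containing $v$, and we may assume that $v$ prefers $M'(v)$ to $M(v)$. But then $M'(v)$ is an upgrade for $v$ in $M$, although $v$ is settled in $M$. So the map is injective.

Hence $N|\cS(\cI)|=A+B+C\le3A$, and one of the $N$ agents contributes at least $|\cS(\cI)|/3$ to $A$.
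\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Extensions}\label{sec:ext}

\subsection{A smaller constant}

So far we have asked only whether an agent has an upgrade. Counting all the upgrades gives a better bound.

\begin{theorem}\label{thm:four}
For all $n\ge1$ we have $f(n)\le\binom{2n-1}{n}\le4^{n-1}$.
\end{theorem}

\begin{proof}
Fix an instance with $n$ men and $n$ women, and let $s_k$ be the number of internally stable matchings with $k$ pairs. Thus $s_0=1$, and $s_n$ is the number of stable matchings.

Let $1\le k\le n$. The sums below run over the $(n-k+1)s_{k-1}$ pairs $(L,w)$ in which $L$ is an internally stable matching with $k-1$ pairs and $w$ is a woman single in $L$. Let $d=d(L,w)$ be the number of men $m$, single in $L$, for which $L\cup\{\{m,w\}\}$ is internally stable. Then
\[
\sum d=k\,s_k
\qquad\text{and}\qquad
\sum\binom d2\le(n-k)\,s_k .
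\]
The equality holds because, by (a), each internally stable matching with $k$ pairs is counted once for each of its $k$ women. For the inequality, take two men $m,m'$ counted by $d(L,w)$, where $w$ prefers $m$ to $m'$. Then $m$ is an upgrade for $w$ in $M=L\cup\{\{m',w\}\}$. By Claim~\ref{clm:one}, the pair $(M,m)$ determines $w$, and hence also $L$ and $m'$. As $m$ is single in $M$, there are at most $(n-k)s_k$ choices for $(M,m)$.

Since $d^2=d+2\binom d2$, we get $\sum d^2\le(2n-k)s_k$. The Cauchy--Schwarz inequality now gives $(k\,s_k)^2\le(n-k+1)s_{k-1}\cdot(2n-k)s_k$, and so
\[
s_k\le\frac{n-k+1}{k}\cdot\frac{2n-k}{k}\cdot s_{k-1}.
\]
Applying this for $k=1,\dots,n$ yields $s_n\le\binom{2n-1}{n}$. Finally, $2\binom{2n-1}{n}=\binom{2n-1}{n-1}+\binom{2n-1}{n}\le2^{2n-1}$.
\end{proof}

\subsection{Stable roommates}

\begin{proof}[Proof of Theorem~\ref{thm:roommates}]
First let $n=2k$. There are $\binom{2k}{k}\le4^k$ ways to declare $k$ of the agents men and the others women. Each gives a stable matching instance, by restricting every ranking to the other side. A stable assignment is a stable matching in each of the $2^k$ instances that put one man and one woman in each of its pairs. By Theorem~\ref{thm:four}, the number of stable assignments is therefore at most $4^kf(k)/2^k\le8^k/4$.

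If $n=2k-1$, a stable assignment leaves one agent alone, and by the usual convention this agent prefers any partner to none. Add a new agent, with an arbitrary ranking, whom everyone ranks last. Pairing the new agent with the lone one preserves stability, so there are at most $8^k/4<8^{n/2}$ stable assignments.
\end{proof}

\subsection{Mixing posets}

Following~\cite{KOW18}, call a finite poset \emph{$n$-mixing} if it is the union of chains $C_1,\dots,C_n$, which may overlap or be empty, such that every set $U$ of elements meets at least $2\sqrt{|U|}$ of these chains. The technical theorem of~\cite{KOW18} says that such a poset has at most $c^n$ downsets (downward closed subsets). We did not need this result, but a weighted version of our double count proves it too.

\begin{theorem}
An $n$-mixing poset has at most $16^n$ downsets.
\end{theorem}

\begin{proof}
A downset is determined by its maximal elements, so it suffices to count antichains. Below, ``chain'' means one of $C_1,\dots,C_n$. Let $r(x)$ be the number of chains containing $x$, and give an antichain $X$ the weight $\prod_{x\in X}2^{-r(x)}$. This is at least $2^{-n}$, because each chain contains at most one element of $X$. So it is enough to show that the total weight $Z$ of all antichains is at most $8^n$. We use induction on $n$. For $n=0$ we have $Z=1$.

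An \emph{upgrade} for $x\in X$ is an element $y\succ x$ such that $(X\setminus\{x\})\cup\{y\}$ is an antichain. Call $x$ \emph{restless} if it has at least $r(x)^2$ upgrades, and \emph{settled} otherwise. Give each pair $(X,i)$, where $1\le i\le n$, the weight of $X$. Let $A$, $B$, and $C$ be the total weights of the pairs in which $C_i$ misses $X$, contains a restless element of $X$, and contains a settled element of $X$, respectively.

First, $B\le A$. The upgrades for a restless $x\in X$ meet at least $2r(x)$ chains. At least $r(x)$ of these miss $x$. They then miss all of $X$, since an upgrade for $x$ is incomparable to the rest of $X$. Moreover, no chain contains upgrades $y,y'$ for distinct $x,x'\in X$: if, say, $y'\preceq y$, then $x'\prec y$, so $y$ is not an upgrade for $x$. Thus at least as many chains miss $X$ as contain a restless element of $X$.

Second, $C\le6A$. If $C_i$ contains a settled $x\in X$, send $(X,i)$ to $(X\setminus\{x\},i)$, which contributes to $A$. A given pair has at most $r^2$ preimages with $r(x)=r$, because the lowest of these elements $x\in C_i$ is settled and has all the others as upgrades. Each such preimage has $2^{-r}$ times the weight of its image, and $\sum_{r\ge1}r^22^{-r}=6$.

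Deleting $C_i$ and all its elements leaves an $(n-1)$-mixing poset. Its antichains are the original antichains that miss $C_i$, with the same weights. By induction $A\le n\,8^{n-1}$, and so $nZ=A+B+C\le8A\le n\,8^n$.
\end{proof}

\section{Conclusion}

The exponential bound on $f(n)$ follows from one fact about internally stable matchings: on average they leave at least a third of the agents single. A bound on the size of this whole family cannot give a base below $4$. Indeed, any $k$ men and $k$ women have a stable matching among themselves~\cite{GS62}, so $n$ men and $n$ women always have at least $\sum_k\binom nk^2=\binom{2n}{n}$ internally stable matchings. The best base in Theorem~\ref{thm:technical} thus lies between $2$ and $3$, and we do not know its value. The growth rate of $f(n)$ itself, which lies between about $2.28$ and $2.999$, is also still unknown.

\end{document}
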